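\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\Fpbar}{\overline{\FF}_p}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CT}{CT}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

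\begin{document}
\title{Companion forms in half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue of Gross's tameness criterion for mod $p$ modular forms of half-integral weight, for $p\geq 5$ and any level prime to $p$. More generally, let $h$ be an eigenform killed by $U_p$, of weight $p+2-k'$ with $3/2\leq k'\leq p/2$. We show that $h$ has a companion of weight $k'$ exactly when its Galois representation has the corresponding Serre weight. The representation is assumed irreducible, and one exceptional local case is excluded.
\end{abstract}
\maketitle

\section{Introduction}

Let $p\geq5$ be a prime, and let $\sum a(n)q^n$ be a normalized ordinary mod $p$ eigenform of integral weight $2\leq\kappa\leq p$. Serre predicted that its Galois representation is tamely ramified at $p$ if and only if there is an eigenform $\sum b(n)q^n$ of weight $p+1-\kappa$ with $na(n)=n^\kappa b(n)$. Gross \cite{Gr90} proved this outside an exceptional case, and Coleman and Voloch \cite{CV92} gave a second proof. It is a main ingredient in the weight part of Serre's conjecture \cite{Ed92}. Gee \cite{Ge07} later obtained companion forms from deformation theory.

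Eigenforms of half-integral weight also have Galois representations, through the Shimura correspondence \cite{Sh73}. Their theta cycles have been applied to congruences \cite{KO92}, their geometric theory is due to Ramsey \cite{Ra06}, and the local mod $p$ representation theory has been studied by Witthaus \cite{Wi22}. To our knowledge, no companion forms theorem has been proved for them. There are two difficulties. First, $\theta=q\,d/dq$ now twists the Galois representation by the square of the mod $p$ cyclotomic character $\omega$, whereas companions of even weight differ by an odd power of $\omega$. Second, the Hecke eigenvalues no longer determine the Fourier coefficients. At the levels covered by Kohnen's isomorphism \cite{Ko82}, Gross's theorem tells us which eigenvalues occur in which weight, but it gives no relation between the coefficients of the forms.

Fix a level $N$ divisible by $4$ and prime to $p$, and an even character $\chi$ modulo $N$ with values in $\Fpbar^\times$. Throughout the paper,
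\[
k=\lambda+\tfrac12,\qquad k'=\lambda'+\tfrac12,\qquad \lambda,\lambda'\geq1,\qquad \lambda+\lambda'=\tfrac{p+1}{2}.
\]
Let $h=\sum a(n)q^n$ be a mod $p$ form of weight $p+2-k'$, level $N$ and character $\chi$. A \emph{companion} of $h$ is a form $\sum b(n)q^n$ of weight $k'$, with the same level and character, such that
\[
a(n)=n^{\lambda}\,b(n)\qquad\text{for all }n.
\]
This forces $h$ to be killed by $U:\sum a(n)q^n\mapsto\sum a(pn)q^n$.

An eigenform will mean a nonzero eigenvector for all $T(\ell^2)$ with $\ell\nmid Np$. We call $\rho:G_\QQ\to\GL_2(\Fpbar)$ \emph{good} if it is irreducible and the semisimplification of $\rho|_{G_{\QQ_p}}$ is not a twist of $1\oplus\omega$. The second condition is automatic when the Serre weight of $\rho$ lies between $4$ and $p-3$. For $2\leq\kappa\leq p-1$, a good $\rho$ has Serre weight $\kappa$ when its restriction to inertia at $p$ is
\[
\begin{pmatrix}\omega^{\kappa-1}&*\\0&1\end{pmatrix}
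\qquad\text{or}\qquad
\omega_2^{\kappa-1}\oplus\omega_2^{p(\kappa-1)},
\]
where $\omega_2$ is a fundamental character of level two.

\begin{ithm}\label{thm:weight}
Let $h$ be a mod $p$ eigenform of weight $p+2-k'$ with $Uh=0$, and suppose that $\rho_h$ is good. Then $h$ has a companion if and only if $\rho_h\otimes\omega^{-2\lambda}$ has Serre weight $2\lambda'$.
\end{ithm}

The essential case is the following tameness criterion.

\begin{ithm}\label{thm:tame}
Let $f$ be a mod $p$ eigenform of weight $k$, level $N$ and character $\chi^{-1}$. Suppose that $\rho_f$ is good and that $\rho_f|_{G_{\QQ_p}}$ is reducible. Then there exist eigenforms $h$ of weight $p+2-k'$, level $N$ and character $\chi$, with $Uh=0$ and $\rho_h\cong\rho_f^\vee\otimes\omega^{2\lambda}$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\rho_f$ is tamely ramified at $p$;
\item there is an eigenform $g$ of weight $k'$, level $N$ and character $\chi$ with $\rho_g\cong\rho_f^\vee$;
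\item every such $h$ has a companion.
\end{enumerate}
\end{ithm}

The proof has a geometric part and a local part. A theta cycle argument moves $h$ to weight $k'+p+1$, where the question becomes whether it lies in the image of $\theta$. By removing poles at the supersingular points, we show that the obstruction lies in the dual of the space of cusp forms of weight $k$. We then lift to characteristic zero. The $p$-adic Langlands correspondence gives a factorization $p=xy$ in the Hecke algebra, in which $x$ kills the image of $\theta$ and $y$ kills the obstruction. For a torsion-free module, the kernel of $x$ modulo $p$ is the image of $y$. So the image of $\theta$ is exactly the kernel of $x$, and $x$ is a non-unit exactly in the tame case. Relations of the form $xy=p$ are used to study lattices in cohomology in \cite{EGS15}. Here they take the place of multiplicity one. We need neither a Taylor--Wiles hypothesis nor Gross's theorem. We prove nothing about representations which are not good.

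\section{Reducibility of crystalline deformations}

\subsection{}
Write $G_p=G_{\QQ_p}$, and let $I_p$ be its inertia subgroup. The cyclotomic character $\varepsilon$ has Hodge--Tate weight $1$. Let $\FF$ be a sufficiently large finite field of characteristic $p$, and put $\cO=W(\FF)$.

Let $\eta_1,\eta_2:G_p\to\FF^\times$ be characters with $\eta_1/\eta_2\neq1,\omega^{\pm1}$, and let $\psi:G_p\to\cO^\times$ lift $\eta_1\eta_2$. Let $R$ be the universal deformation ring of the pseudo-character $\eta_1+\eta_2$ with determinant $\psi$. It is also the fixed determinant deformation ring of either non-split extension of one $\eta_i$ by the other \cite[\S1.4]{Ki09}. The \emph{reducibility ideal} of $R$ is the smallest ideal modulo which the universal trace is a sum of two characters lifting $\eta_1$ and $\eta_2$.

Let $G=\GL_2(\QQ_p)$ and $K=\GL_2(\ZZ_p)$, and let $B$ be the upper triangular Borel subgroup. Put
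\[
\pi_1=\Ind_B^G(\eta_1\otimes\eta_2\omega^{-1}),\qquad
\pi_2=\Ind_B^G(\eta_2\otimes\eta_1\omega^{-1}).
\]
We work with locally admissible representations on torsion $\cO$-modules with central character $\psi\varepsilon^{-1}$. Let $\Pi_i$ be an injective envelope of $\pi_i$, and let $J_i$ be an injective envelope of the character of the diagonal torus which induces $\pi_i$. We use the following results of Pa\v{s}k\=unas, stated for the Pontryagin duals of his projective envelopes.

\begin{itemize}
\item[(P1)] We have $\End_G(\Pi_1)=R$, and $\Pi_1[\gm_R]$ is an extension of $\pi_2$ by $\pi_1$ \cite[\S8]{Pa13}.
\item[(P2)] There are maps $\Pi_1\to\Pi_2$ and $\Pi_2\to\Pi_1$ with kernels $\Ind_B^GJ_1$ and $\Ind_B^GJ_2$. Their composite $c\in R$ generates the reducibility ideal \cite[\S\S7--8, Appendix B]{Pa13}.
\item[(P3)] Let $n\geq0$, suppose that $\psi\varepsilon^{-n-1}$ is unramified, and put $\Theta=\Sym^n\cO^2$. The Pontryagin dual $\cM$ of $\Hom_K(\Theta,\Pi_1)$ is a finite $R$-module. Its support contains every point of $R[1/p]$ which is absolutely irreducible and crystalline with Hodge--Tate weights $\{0,n+1\}$ \cite[\S6]{Pa15}.
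\end{itemize}

\begin{prop}\label{prop:local}
Write $\eta_i|_{I_p}=\omega^{a_i}$, and suppose that $0,a_1,a_2$ are distinct modulo $p-1$. Let $\TT$ be a reduced finite flat local $\cO$-algebra with residue field $\FF$. Let $r:G_p\to\GL_2(\TT)$ be continuous, with determinant $\psi$ and residual trace $\eta_1+\eta_2$. Suppose that all characteristic zero specializations of $r$ are crystalline with Hodge--Tate weights $\{0,n+1\}$. Put
\[
e(n)=\sum_j v_p(j),
\]
where $j$ runs over the integers $1\leq j\leq n$ congruent to $a_1$ or $a_2$ modulo $p-1$. Then:
\begin{enumerate}
\item $e(n)\geq1$;
\item if $e(n)=1$, then $p$ lies in the ideal of $\TT$ generated by the reducibility ideal.
\end{enumerate}
\end{prop}

\begin{proof}
A reducible specialization of $r$ would have inertial characters $1$ and $\varepsilon^{n+1}$, which is excluded since $a_1,a_2\not\equiv0$. As $\TT$ is reduced and flat, (P3) shows that the map $R\to\TT$ kills $\Ann_R\cM$. In particular $\cM\neq0$.

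Identify $\Theta$ with the polynomials of degree at most $n$ in $z$, so that $\left(\begin{smallmatrix}1&b\\0&d\end{smallmatrix}\right)$ acts by $P(z)\mapsto P(b+dz)$. Let $\Delta P=P(z+1)-P(z)$. The leading term of $\Delta z^j$ is $jz^{j-1}$. So the degree filtration on the unipotent coinvariants $\Theta/\Delta\Theta$ has graded pieces
\[
(\cO/j\cO)\,z^{j-1}\quad(1\leq j\leq n),\qquad \cO z^n.
\]
Let $Q_i$ be the summand of $\Theta/\Delta\Theta$ on which $\mathrm{diag}(1,d)$ acts by $d^{a_i-1}$, for $d\in\mu_{p-1}$. Since $n\equiv a_1+a_2-1$, the piece $\cO z^n$ contributes to neither summand. Hence $Q_1\oplus Q_2$ has length $e(n)$.

As $G=BK$, Frobenius reciprocity gives embeddings
\[
\Hom_K(\Theta,\pi_1)\subset\Hom_\cO(Q_2,\FF),\qquad
\Hom_K(\Theta,\Ind_B^GJ_1)\subset\Hom_\cO(Q_2,J_1),
\]
and the same with the indices exchanged. By (P1), $\dim\cM/\gm_R\cM\leq e(n)$. This proves (1).

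Suppose that $e(n)=1$. Then $\cM\cong R/\Ann_R\cM$. One of the two modules $\Hom_K(\Theta,\Ind_B^GJ_i)$ is zero, and the other is killed by $p$. By (P2) there is an exact sequence
\[
0\to\Hom_K(\Theta,\Ind_B^GJ_1)\to\Hom_K(\Theta,\Pi_1)[c]\to\Hom_K(\Theta,\Ind_B^GJ_2).
\]
So $p$ kills $\cM/c\cM$. Therefore $p\in cR+\Ann_R\cM$, which proves (2).
\end{proof}

\section{Modular Forms Of Half-Integral Weight}

\subsection{Sheaves and Hecke operators}
We use Ramsey's definition \cite{Ra06}, and identify $\chi$ with its Teichm\"uller lift. Let $\vartheta=\sum_{n\in\ZZ}q^{n^2}$. Its divisor is a $\QQ$-divisor supported on the cusps. We take the model of $X_1(N)$ which classifies embeddings of $\mu_N$, so that the cusp $\infty$ is rational. For $w\in\frac12\ZZ$, a meromorphic form of weight $w$ and character $\chi$ is an expression $F\vartheta^{2w}$, where $F$ is a rational function on $X_1(N)$ on which the diamond operators act by $\chi$.

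The holomorphic forms make up a line bundle $\cL_w$ on $X=X_0(N)_\cO$, and those vanishing at the cusps make up a line bundle $\cL_w^c$. These commute with base change: we may first divide $X_1(N)$ by the Sylow $p$-subgroup of the diamond operators, which acts freely, and then take an eigenspace for a group of order prime to $p$. For $\Lambda=\cO$ or $\FF$, put
\[
M_w(\Lambda)=H^0(X_\Lambda,\cL_w),\qquad S_w(\Lambda)=H^0(X_\Lambda,\cL^c_w),
\]
\[
M^!_w(\Lambda)=H^0(X_\Lambda-\infty,\cL_w).
\]
We omit $\Lambda$ when it is $\FF$, and we display the character only when it is not $\chi$. A form of given weight is determined by its $q$-expansion at $\infty$. Raising to a power shows that $M_w=0$ for $w<0$.

Since $X-\infty$ is affine, we have $M_w^!=M_w^!(\cO)/p$ and
\[
H_w(\Lambda):=H^1(X_\Lambda,\cL_w)=\Lambda((q))\big/\bigl(\Lambda[[q]]+M^!_w(\Lambda)\bigr).
\]
There is a similar description of $H_w^c(\Lambda):=H^1(X_\Lambda,\cL^c_w)$, using $q\Lambda[[q]]$ and sections of $\cL^c_w$.

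There are no elliptic points, as $4\mid N$ and $p\geq5$. At a cusp, the local generators of $\cL_w$ and $\cL^c_{2-w}(\chi^{-1})$ have orders $\alpha$ and $1-\alpha$ for some $0\leq\alpha<1$. So the tensor product of these two bundles is $\Omega^1_X$. By Serre duality, the constant term $\CT(gf)$ defines perfect pairings (compare \cite{Bo99})
\begin{equation}\label{eq:duality}
H_w\times S_{2-w}(\chi^{-1})\to\FF,\qquad H^c_w\times M_{2-w}(\chi^{-1})\to\FF.
\end{equation}
In particular, forms and cusp forms of weight at least $5/2$ lift to $\cO$.

Let $w=\mu+\frac12$ with $\mu\in\ZZ$. For a prime $\ell\nmid N$, the operator $T(\ell^2)$ of \cite{Sh73} replaces the coefficient $a(n)$ by
\begin{equation}\label{eq:hecke}
a(\ell^2n)+\chi(\ell)\Bigl(\frac{(-1)^\mu n}{\ell}\Bigr)\ell^{\mu-1}a(n)+\chi(\ell)^2\ell^{2\mu-1}a(n/\ell^2).
\end{equation}
In characteristic zero it preserves holomorphy, and also vanishing, on the set of cusps other than $\infty$. For $\ell\neq p$, the $q$-expansion principle and reduction modulo $p$ show that it acts on all the spaces above. Substituting \eqref{eq:hecke} into the pairings gives
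\begin{equation}\label{eq:adjoint}
\CT\bigl(T(\ell^2)g\cdot f\bigr)=\chi(\ell)^2\ell^{2\mu-1}\CT\bigl(g\cdot T(\ell^2)f\bigr).
\end{equation}

\subsection{The theta operator}
In this subsection all forms are over $\FF$. Let $A$ be the Hasse invariant. It has $q$-expansion $1$ and a simple zero at each supersingular point. We identify a form with its multiples by powers of $A$ when convenient. The \emph{filtration} of a nonzero holomorphic form is its weight after dividing by the largest possible power of $A$.

Let $E$ be the reduction of $E_{p+1}$. It has the same $q$-expansion as $E_2$ and vanishes at no supersingular point. The Serre derivative $\partial f=12\theta f-wE_2f$ raises the weight by $2$ and preserves local holomorphy. In half-integral weight this follows from $\partial\vartheta/\vartheta=\frac14\,\partial(\vartheta^4)/\vartheta^4$. So $\theta$ maps $\cL_w$ to $\cL_{w+p+1}$, by the formula
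\begin{equation}\label{eq:theta}
12\,\theta f=A\,\partial f+wEf.
\end{equation}
It follows that $\theta$ raises the filtration by exactly $p+1$, unless the filtration is divisible by $p$ in $\ZZ[\frac12]$.

Let $\Fr$ be the $\FF$-linear Frobenius endomorphism of the modular curve, and define $V(F\vartheta^{2w})=(F\circ\Fr)\vartheta^{2pw}$. The operator $V$ multiplies weights and orders of vanishing by $p$, preserves the character, and acts on $q$-expansions by $q\mapsto q^p$. Formula \eqref{eq:hecke} and quadratic reciprocity show that $T(\ell^2)$ commutes with $A$ and $V$, and that
\[
T(\ell^2)\,\theta=\ell^2\,\theta\,T(\ell^2).
\]
On $q$-expansions we have $VU=1-\theta^{p-1}$ and $\theta^p=\theta$.

For $w\in\frac12+\ZZ$, let $t\in\{0,\dots,p-1\}$ satisfy $w+t\equiv0\pmod p$, and put
\[
w^\flat=\frac{w-t(p-1)}{p}.
\]
For example, $w=k'$ gives $t=\lambda-1$ and $(k')^\flat=2-k$. Part (1) of the next lemma is the analogue of a theorem of Katz \cite{Ka77}.

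\begin{lem}\label{lem:theta}
Let $w\in\frac12+\ZZ$.
\begin{enumerate}
\item The kernel of $\theta$ on $M_w^!$ is $A^tV(M^!_{w^\flat})$, and its kernel on $M_w$ is $A^tV(M_{w^\flat})$.
\item The operator $U$ maps $M_w$ to $M_{(w-1)^\flat+p}$ and commutes with the $T(\ell^2)$.
\item Every $\varphi\in M^!_{w+p+1}$ with $U\varphi=0$ lies in $\theta M^!_w$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\theta f=0$, and let $u_0$ be a nonzero meromorphic form of weight $w^\flat$. Then $f/(A^tVu_0)$ is a rational function with zero differential, so it is in the image of $V$. Hence $f=A^tVu$ with $u$ meromorphic. Since $t<p$, any pole of $u$ gives a pole of $f$ at the corresponding point.

(2) Apply (1) to $VUf=A^{p+1}f-\theta^{p-1}f$, which has weight $w-1+p^2$.

(3) The form $g=\theta^{p-2}\varphi/A^{p+1}$ has weight $w$ and satisfies $\theta g=\varphi$. Its poles on $X-\infty$ are supersingular. Suppose that it has a pole of order $m>0$ at a point $P$. Apply \eqref{eq:theta} to $A^mg$, whose weight is congruent to $w-m$ modulo $p$. Since $\theta g$ is regular at $P$, we get $m\equiv w\pmod p$. Thus $m=pi-t$ for some $i\geq1$. As $X-\infty$ is affine, there is a form $u$ of weight $w^\flat$ whose only pole on $X-\infty$ is at $\Fr(P)$ and has order $i$. Subtracting a suitable multiple of $A^tVu$ lowers the order of the pole of $g$ at $P$ and does not change $\theta g$. After finitely many steps, $g\in M^!_w$.
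\end{proof}

Let $D$ be the kernel of $U$ on $M_{k'+p+1}$.

\begin{prop}\label{prop:exact}
There is an exact sequence
\[
0\to M_{2-k}\xrightarrow{\ V\ }M_{k'}\xrightarrow{\ \theta\ }D\xrightarrow{\ \delta\ }H_{2-k}\xrightarrow{\ V\ }H_{k'},
\]
in which $\delta\,T(\ell^2)=\ell^2\,T(\ell^2)\,\delta$.
\end{prop}

\begin{proof}
Given $\varphi\in D$, use Lemma \ref{lem:theta}(3) to write $\varphi=\theta g$ with $g\in M^!_{k'}$. As $\theta g$ is regular at $\infty$, the polar part of $g$ is $VP$ for a unique $P\in\FF((q))/\FF[[q]]$. By Lemma \ref{lem:theta}(1), $g$ is unique up to $V(M^!_{2-k})$. So the class $\delta(\varphi)$ of $P$ in $H_{2-k}$ is well defined, and it vanishes if and only if $g$ can be chosen holomorphic.

Conversely, the class of $P$ maps to zero in $H_{k'}$ if and only if $VP$ is the polar part of some $g\in M^!_{k'}$, and then $\theta g\in D$. Exactness on the left is Lemma \ref{lem:theta}(1). The last assertion follows from the commutation rules for $\theta$ and $V$.
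\end{proof}

The next lemma uses the method of theta cycles \cite{Jo82}.

\begin{lem}\label{lem:cycle}
The operator $\theta^{\lambda-1}$ maps $D$ bijectively onto the kernel of $U$ on $M_{p+2-k'}$. Its inverse is $\theta^{p-\lambda}$.
\end{lem}

\begin{proof}
The two operators are mutually inverse on $q$-series killed by $U$, so we need only bound filtrations. Note that $k'\equiv1-\lambda\pmod p$. Let $h=\theta^{\lambda-1}\varphi$ and $\varphi=\theta^{p-\lambda}h$ be nonzero.

Suppose that $\varphi\in D$. Then $h$ has filtration $p+2-k'+s(p-1)$ with $s\leq\lambda$. This is congruent to $1+\lambda-s$ modulo $p$. If $s\geq1$, the integers $1+\lambda-s+i$ with $0\leq i<p-\lambda$ all lie between $1$ and $p-1$. Each of the $p-\lambda$ steps from $h$ to $\varphi$ then raises the filtration by $p+1$, and $\varphi$ has filtration greater than $k'+p+1$. Hence $s\leq0$.

Suppose instead that $h\in M_{p+2-k'}$. Then $\varphi$ has filtration $k'+p+1+s(p-1)$ with $s\leq p-\lambda+1$. This is congruent to $2-\lambda-s$. If $s\geq1$, the integers $2-\lambda-s+i$ with $0\leq i<\lambda-1$ all lie between $1-p$ and $-1$. Then $h$ has filtration at least $k'+2p$, which is impossible. Hence $s\leq0$.
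\end{proof}

\subsection{Galois representations}
Let $w=\mu+\frac12$. We need the following consequences of the Shimura correspondence in characteristic zero.

\begin{itemize}
\item[(S1)] For $w\geq3/2$, the $T(\ell^2)$ with $\ell\nmid N$ are simultaneously diagonalizable on cusp forms. Each system of eigenvalues is either Eisenstein or that of a cuspidal eigenform of weight $2\mu$, level $N$ and character $\chi^2$ \cite{Sh73}, \cite{Ni75}, \cite{Ci83}.
\item[(S2)] For $w\geq5/2$, the systems of eigenvalues on holomorphic forms modulo cusp forms are Eisenstein (see \cite{Ts99}).
\end{itemize}

Multiplying by $A$ and lifting, we attach to each eigenform $f\in M_w$ a semisimple representation $\rho_f$. Its determinant is $\chi^2\omega^{2\mu-1}$, and its trace at an arithmetic Frobenius $\Frob_\ell$ is the eigenvalue of $T(\ell^2)$.

For an absolutely irreducible $\rho$ over $\FF$, let $\gm_\rho$ be the ideal of the abstract Hecke algebra generated by $p$ and the $T(\ell^2)-\tr\rho(\Frob_\ell)$ with $\ell\nmid Np$. A subscript $\rho$ denotes localization at $\gm_\rho$. By (S2) and multiplication by $A$, we have $M_{w,\rho}=S_{w,\rho}$ for all $w$. By \eqref{eq:duality} and \eqref{eq:adjoint}, the space $H_{w,\rho}$ is dual to $S_{2-w}(\chi^{-1})_{\rho^\vee}$, and similarly for $H^c_{w,\rho}$.

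The next lemma allows us to include weight $3/2$.

\begin{lem}\label{lem:low}
Let $\rho$ be good.
\begin{enumerate}
\item We have $M_{1/2,\rho}=0$.
\item For $w\geq3/2$, we have $H_{w,\rho}=0$ and $M_{w,\rho}=S_w(\cO)_\rho/p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $m=(p-1)/2$. For $u=F\vartheta\in M_{1/2}$, consider the form
\[
\iota u=\theta^mu+\chi(p)V^2u
\]
of weight $p^2/2$. We first show that it is divisible by $A$. On $q$-expansions, $\theta^m\vartheta=\vartheta-V^2\vartheta$. So \eqref{eq:theta} gives
\[
\theta^mu=F\,\theta^m\vartheta=-F\,V^2\vartheta
\]
at the supersingular points. Every supersingular elliptic curve has a model over $\FF_{p^2}$ whose Frobenius is $-p$. Hence $\Fr^2$ acts on the supersingular points by multiplying the embedding of $\mu_N$ by $-p^{-1}$. It follows that $V^2u=\chi(p)^{-1}F\,V^2\vartheta$ at these points, so $\iota u$ vanishes there.

If $\iota u\neq0$, its filtration is therefore $\frac12+s(p-1)$ with $s\leq m$. This is congruent to $m+1-s$ modulo $p$. If $s\geq1$, each of the next $m+1$ applications of $\theta$ raises the filtration by $p+1$. This contradicts $\theta^{m+1}\iota u=\theta^pu=\theta u$. So $\iota$ is an endomorphism of $M_{1/2}$, and it commutes with the Hecke operators.

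We have $\theta\iota^2u=\theta u$, and $\theta$ is injective on $M_{1/2}$ by Lemma \ref{lem:theta}(1). Thus $\iota^2=1$. Since $U^2\iota u=\chi(p)u$, we get $U^2=\chi(p)\iota$ on $M_{1/2}$.

If $M_{1/2,\rho}\neq0$, it therefore contains an eigenform $u$ with $U^2u=\alpha u$ and $\alpha^2=\chi(p)^2$. The operator $T(p^2)$ on $M_{p-1/2}(\cO)$ reduces to $U^2$. Lifting the eigenvalues of $Au$, we see that $\rho$ comes from an ordinary eigenform of weight $2p-2$ and character $\chi^2$ with $a_p\equiv\alpha$. By \cite{Wi88}, the semisimplification of $\rho|_{G_p}$ is $\eta\oplus\eta\omega^{-1}$, where $\eta$ is the unramified character sending Frobenius to $\alpha$. So $\rho$ is not good.

(2) The representation $\rho^\vee$ is also good. By (1) and duality, $H_{w,\rho}=H^c_{w,\rho}=0$. By Nakayama's lemma $H_w^c(\cO)_\rho=0$, so $S_w(\cO)_\rho/p=S_{w,\rho}=M_{w,\rho}$.
\end{proof}

Suppose that $\rho$ is good, $w\geq3/2$ and $M_{w,\rho}\neq0$. Let $\TT_{w,\rho}$ be the $\cO$-algebra generated by the $T(\ell^2)$, $\ell\nmid Np$, acting on $S_w(\cO)_\rho$. By (S1) it is reduced, finite and flat. By \cite{Ca94}, there is a lift
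\[
r_{w,\rho}:G_\QQ\to\GL_2(\TT_{w,\rho})
\]
of $\rho$, with determinant $\chi^2\varepsilon^{2\mu-1}$ and with trace $T(\ell^2)$ at $\Frob_\ell$. Over any quotient ring, such a lift is determined up to conjugacy by its trace. The characteristic zero specializations are crystalline at $p$ with Hodge--Tate weights $\{0,2\mu-1\}$ \cite{Sc90}. Thus the integer $n$ of Proposition \ref{prop:local} is $2w-3$.

Fix $\tau\in I_p$ such that $\omega(\tau)$ generates $\FF_p^\times$.

\begin{lem}\label{lem:ordinary}
In this situation, suppose that $w\leq p/2$. Then $\rho$ has Serre weight $2\mu$. If $\rho|_{G_p}$ is reducible, the eigenline of $r_{w,\rho}(\tau)$ with residual eigenvalue $\omega(\tau)^{2\mu-1}$ is stable under $G_p$.
\end{lem}

\begin{proof}
The first claim follows from the theorems of Deligne and Fontaine \cite[Theorems 2.5 and 2.6]{Ed92}. In the reducible case they also show that every specialization of $r_{w,\rho}$ comes from an ordinary form. Each specialization then has a $G_p$-stable line on which $I_p$ acts by $\varepsilon^{2\mu-1}$ \cite{Wi88}. Since $2\mu-1$ is odd, the residual eigenvalues of $\tau$ are distinct, so this line is the given eigenline. The claim follows because $\TT_{w,\rho}$ is reduced and flat.
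\end{proof}

\section{The Main Theorem}

\subsection{The statement}
Both theorems of the introduction will follow from the next result.

\begin{thm}\label{thm:main}
Let $f\in M_k(\chi^{-1})$ be an eigenform such that $\rho_f$ is good and $\rho_f|_{G_p}$ is reducible. Put $\sigma=\rho_f^\vee$ and $\rho=\sigma\otimes\omega^2$.
\begin{enumerate}
\item The eigenspace $D[\gm_\rho]$ has the same dimension as $S_k(\chi^{-1})/\gm_{\rho_f}S_k(\chi^{-1})$. In particular, it is nonzero.
\item If $\rho_f$ is tamely ramified at $p$, then $\theta:M_{k'}[\gm_\sigma]\to D[\gm_\rho]$ is bijective.
\item If $\rho_f$ is wildly ramified at $p$, then $M_{k',\sigma}=0$.
\end{enumerate}
\end{thm}

\subsection{The proof}
By Lemma \ref{lem:ordinary}, $\rho|_{G_p}$ has a subcharacter $\eta_2$ and a quotient $\eta_1$, whose restrictions to inertia are $\omega^{a_2}$ and $\omega^{a_1}$ with
\[
a_1=2\lambda'+1,\qquad a_2=2.
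\]
The integers $0,a_1,a_2$ are distinct modulo $p-1$. Also $\eta_1/\eta_2\neq\omega^{\pm1}$, since $\rho$ is good. Proposition \ref{prop:exact} and Lemma \ref{lem:low} give an exact sequence
\begin{equation}\label{eq:ses}
0\to M_{k',\sigma}\xrightarrow{\ \theta\ }D_\rho\xrightarrow{\ \delta\ }H_{2-k,\sigma}\to0.
\end{equation}
Its last term is dual to $S_k(\chi^{-1})_{\rho_f}$, so $D_\rho\neq0$. Write $D'=\theta M_{k',\sigma}$ and $D''=D_\rho/D'$.

Put $w=k'+p+1$ if $k\geq5/2$, and $w=k'+2$ if $k=3/2$. In both cases $D$ is the kernel of $U$ on $M_w$; in the second case this is Lemma \ref{lem:cycle} with $\lambda=1$. Let $L=S_w(\cO)_\rho$.

\begin{lem}\label{lem:lift}
We have $D_\rho=L/pL$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:low}, it suffices to show that $U$ kills $M_{w,\rho}$. By Lemma \ref{lem:theta}(2), $U$ maps this space to $M_{w',\rho}$, where $w'=p+3-k$ if $k\geq5/2$, and $w'=5/2$ if $k=3/2$.

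In the first case $2w'-3=p+1+2\lambda'<2p$, and $3\leq a_1\leq p-2$. So $p$ is congruent to neither $a_1$ nor $a_2$ modulo $p-1$. In the second case $2w'-3=2$. In both cases $e(2w'-3)=0$, and Proposition \ref{prop:local}(1) shows that $M_{w',\rho}=0$.
\end{proof}

Write $\TT=\TT_{w,\rho}$ and $r=r_{w,\rho}$, and let $\gm$ be the maximal ideal of $\TT$. Choose a basis $v_1,v_2$ of eigenvectors of $r(\tau)$ with residual eigenvalues $\eta_1(\tau),\eta_2(\tau)$. Let $\gb$ and $\gc$ be the ideals generated by the upper right entries and by the lower left entries of $r(G_p)$, respectively.

The line spanned by $v_2$ is $G_p$-stable modulo $\gm$, so $\gb\subset\gm$. Since $\eta_1$ and $\eta_2$ differ on inertia, $\rho|_{G_p}$ is tame if and only if it is split. Thus
\begin{equation}\label{eq:tame}
\rho_f\text{ is tamely ramified at }p\iff\gc\subset\gm.
\end{equation}

\begin{lem}\label{lem:kill}
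The ideal $\gc$ kills $D'$, and the ideal $\gb$ kills $D''$.
\end{lem}

\begin{proof}
Suppose that $D'\neq0$. The image of $\TT$ in $\End(D')$ is also a quotient of $\TT_{k',\sigma}$. Comparing traces, we see that $r\cong r_{k',\sigma}\otimes\omega^2$ over this ring. By Lemma \ref{lem:ordinary}, the eigenline of $\tau$ with residual eigenvalue $\omega(\tau)^{2\lambda'+1}$ is $G_p$-stable. This is the line spanned by $v_1$, so $\gc$ acts as zero.

Similarly, \eqref{eq:adjoint} shows that $r\cong r_{k,\rho_f}^\vee\otimes\omega^2$ over the image of $\TT$ in $\End(D'')$. Here $r_{k,\rho_f}$ is formed with the character $\chi^{-1}$. By Lemma \ref{lem:ordinary}, the eigenline with residual eigenvalue $\omega(\tau)^2$ is $G_p$-stable. This is the line spanned by $v_2$, so $\gb$ acts as zero.
\end{proof}

\begin{lem}\label{lem:xy}
There are $x,y\in\TT$ such that $\gc=(x)$, $y\in\gb$ and $xy=p$.
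\end{lem}

\begin{proof}
Apply a linear form $\gc/\gm\gc\to\FF$ to the lower left entry of $r|_{G_p}$, and divide by $\eta_1$. This gives a cocycle with values in $\eta_2/\eta_1$ which vanishes at $\tau$. A coboundary vanishing at $\tau$ is zero, since $\eta_1(\tau)\neq\eta_2(\tau)$. So the dual of $\gc/\gm\gc$ embeds in $H^1(G_p,\eta_2/\eta_1)$, as in \cite[\S1.5]{BC09}. This group has dimension one, because $\eta_2/\eta_1\neq1,\omega$. Hence $\gc$ is principal, say $\gc=(x)$.

If $k\geq5/2$, then $2w-3=2p+2\lambda'$ lies strictly between $2p$ and $3p$, and only $j=2p$ contributes to $e(2w-3)$. If $k=3/2$, then $2w-3=p+1$ and $a_1=p$, and only $j=p$ contributes. In both cases $e(2w-3)=1$. Modulo $\gb\gc$, the diagonal entries of $r|_{G_p}$ are characters lifting $\eta_1$ and $\eta_2$. So Proposition \ref{prop:local}(2) gives $p\in\gb\gc=x\gb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
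As $L$ is torsion-free, $x$ and $y$ are injective on it. If $u,u'\in L$ satisfy $xu=pu'$, then $u=yu'$. By Lemma \ref{lem:lift}, it follows that
\[
D_\rho[x]=yD_\rho,\qquad\text{and likewise}\qquad D_\rho[y]=xD_\rho.
\]
Lemma \ref{lem:kill} now gives
\[
D'\subset D_\rho[x]=yD_\rho\subset D'.
\]
Therefore $D'=D_\rho[x]$.

If $\rho_f$ is wildly ramified, then $x$ is a unit by \eqref{eq:tame}, so $D'=0$. If $\rho_f$ is tamely ramified, then $x\in\gm$, so $D[\gm_\rho]\subset D'$. In view of \eqref{eq:ses}, this proves (3) and (2).

Finally, multiplication by $x$ induces an isomorphism $D''\cong xD_\rho=D_\rho[y]$. Since $y\in\gm$, we get $D[\gm_\rho]\cong D''[\gm]$. The latter space is dual to $S_k(\chi^{-1})/\gm_{\rho_f}S_k(\chi^{-1})$, which proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
By Lemma \ref{lem:cycle}, the map $h\mapsto\varphi=\theta^{p-\lambda}h$ identifies the eigenforms $h$ in the statement with the nonzero elements of $D[\gm_\rho]$. Moreover, $g\in M_{k'}$ is a companion of $h$ if and only if $\theta g=\varphi$. All the assertions now follow from Theorem \ref{thm:main}.
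\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Put $\sigma=\rho_h\otimes\omega^{-2\lambda}$. By Lemma \ref{lem:cycle}, $\varphi=\theta^{p-\lambda}h$ is an eigenform in $D$ with representation $\sigma\otimes\omega^2$. If $h$ has a companion, then $M_{k',\sigma}\neq0$, and $\sigma$ has Serre weight $2\lambda'$ by Lemma \ref{lem:ordinary}.

Conversely, suppose that $\sigma$ has Serre weight $2\lambda'$ and that $h$ has no companion. Then $\delta(\varphi)\neq0$. By duality, there is an eigenform $f\in S_k(\chi^{-1})$ with $\rho_f^\vee\cong\sigma$. By Lemma \ref{lem:ordinary}, $\rho_f$ has Serre weight $2\lambda$.

If $\sigma|_{G_p}$ were irreducible, then $\omega_2^{2\lambda'-1}=\omega_2^{p-2\lambda}$ would equal $\omega_2^{1-2\lambda}$ or $\omega_2^{p(1-2\lambda)}$. The first is impossible, and the second requires $p+1$ to divide $2\lambda$, which is also impossible. So $\sigma|_{G_p}$ is reducible. Then $\sigma|_{I_p}$ contains $\omega^{2\lambda'-1}$ by hypothesis, and it contains the trivial character because it is dual to $\rho_f$. Hence $\rho_f$ is tamely ramified at $p$. Theorem \ref{thm:main}(2) now gives $\varphi\in\theta M_{k'}$, a contradiction.
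\end{proof}

In the non-ordinary case, Theorem \ref{thm:weight} relates the coefficients of two forms whose weights add up to $(p+5)/2$.

\begin{cor}
Let $f=\sum a(n)q^n\in M_{k+1}$ be an eigenform such that $U^2f=0$ and $\rho_f|_{G_p}$ is irreducible. Then there is a form $\sum b(n)q^n\in M_{k'}$ with $a(pn)=n^\lambda b(n)$ for all $n$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:theta}(2), $h=Uf$ has weight $k^\flat+p=p+2-k'$. We may assume that $h\neq0$. By \cite[Theorem 2.6]{Ed92}, $\rho_f|_{I_p}$ contains $\omega_2^{p(2\lambda+1)}$. Its twist by $\omega^{-2\lambda}$ contains $\omega_2^{p-2\lambda}$, so it has Serre weight $2\lambda'$. Now apply Theorem \ref{thm:weight} to $h$.
\end{proof}

\end{document}
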